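\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathrm{e}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title[The inverse problem for the damped wave equation]
{Rigidity and non-uniqueness in the inverse spectral problem for the linear damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove that an even damping term which is close to a constant is determined, among all square integrable damping terms, by the Dirichlet spectrum of the one-dimensional damped wave operator. Without symmetry uniqueness fails, even up to reflection: near every constant there are arbitrarily large isospectral families of analytic damping terms, and uncountable isospectral families of bounded ones.
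\end{abstract}

\maketitle

\section{Introduction}

The vibrations of a string with fixed ends, damping term $a$ and potential $b$ are governed by
\[
w_{tt}+2a(x)w_t=w_{xx}+b(x)w,\quad x\in(0,1),\qquad w(0,t)=w(1,t)=0.
\]
Separation of variables leads to the eigenvalue problem
\begin{equation}\label{eig}
y''-(\lambda^2+2\lambda a-b)y=0,\qquad y(0)=y(1)=0,
\end{equation}
and we ask how much of $a$ can be recovered from its spectrum when $b$ is given.

The leading asymptotics of the eigenvalues were established by Cox and Zuazua~\cite{CZ}, and necessary conditions for a sequence to be a spectrum were given by Freitas~\cite{F}. Borisov and Freitas~\cite{BF} found the complete asymptotic expansion for smooth coefficients. They read off from it the mean and the $L^2$ norm of $a$, and concluded that a constant damping term shares its spectrum with no other one of class $C^3$. This led them to expect much more rigidity than in the Sturm--Liouville problem, whose isospectral sets are infinite-dimensional manifolds~\cite{PT}. For $b\equiv0$, Cox and Embree~\cite{CE} then showed that the spectrum determines $a$ within the class of functions that are even about $x=1/2$; see~\cite{BXZ} for a reconstruction algorithm. Other results concern the recovery of both $a$ and $b$ from two spectra or from norming constants~\cite{BY,HP}, and the asymptotics for rough coefficients~\cite{P}. To our knowledge, constants were the only damping terms known to be determined by one spectrum with no symmetry imposed on the competitor, and it was not known whether reflection is the only source of non-uniqueness.

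This paper has two aims. The first is to extend the uniqueness result of~\cite{BF}, for even $b$, from the constants to a neighbourhood of them in the space of even functions, allowing any competitor in $L^2$ (Theorem~\ref{thA}). As in~\cite{BF}, the invariance of the $L^2$ norm is the decisive ingredient.

The second is to decide whether the spectrum determines every damping term up to reflection. The answer is negative, already for $b\equiv0$ and for positive analytic damping terms as close to a constant as we wish. There is no bound on the number of analytic damping terms with a given spectrum, and the bounded ones may form an uncountable set (Theorem~\ref{thB}). The construction rests on a quadratic equation on the half-line which has two different non-degenerate solutions. We place one or the other of them at each of many scales near the endpoints, and then correct the error. The correction follows the pattern of gluing and rescaling that is familiar from geometric analysis.

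The results are stated in Section~\ref{s2}. In Section~\ref{s3} we expand the characteristic function in powers of the damping term, and in Section~\ref{s4} we prove Theorem~\ref{thA}. The half-line problem is treated in Section~\ref{s5}, and Theorem~\ref{thB} is proved in Section~\ref{s6}.

\section{Notation and results}\label{s2}

The coefficients $a$ and $b$ are real and belong to $L^2(0,1)$. We write $\la f\ra=\int_0^1f$. A function is \emph{even} or \emph{odd} if $f(1-x)=f(x)$ or $f(1-x)=-f(x)$, respectively. The letters $H,U,V$ denote the primitives of $h,u,v$ that vanish at $0$.

Let $\Delta_a(\lambda)$ be the value at $x=1$ of the solution of the equation in~\eqref{eig} with $y(0)=0$, $y'(0)=1$. The eigenvalues are the zeros of this entire function. Two damping terms are \emph{isospectral} if, for the same $b$, they give the same zeros with the same multiplicities. If $b$ is even, then $a$ and its reflection $a(1-\cdot)$ are isospectral.

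\begin{theorem}\label{thA}
Let $b$ be even and $c\in\mathbb R$. There is $\delta=\delta(b,c)>0$ with the following property. If $a_0$ is even, $\la a_0\ra=c$ and $\|a_0-c\|_{L^2}<\delta$, then the only damping term in $L^2(0,1)$ isospectral to $a_0$ is $a_0$ itself.
\end{theorem}

For $a_0\equiv c$ the potential need not be even, see Lemma~\ref{inv}. Thus \cite[Corollary~2]{BF} holds with $L^2$ in place of $C^3$ and $C^2$. Our second result shows that the evenness of $a_0$ cannot be dropped from Theorem~\ref{thA}, even if reflections are allowed.

\begin{theorem}\label{thB}
Let $b\equiv0$ and $c\in\mathbb R$.
\begin{enumerate}
\item[(i)] For each $N$ there is a complex neighbourhood $\Omega$ of $[0,1]$ such that, for every $\delta>0$, there exist $N$ distinct isospectral damping terms which are holomorphic and satisfy $|a-c|<\delta$ in $\Omega$. None of them is the reflection of another.
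\item[(ii)] For every $\delta>0$ there is a set of isospectral damping terms with the cardinality of the continuum, each of which is real analytic and satisfies $|a-c|<\delta$ in $(0,1)$.
\end{enumerate}
\end{theorem}

For $0<\delta<c$ all these damping terms are positive. Since an uncountable subset of a separable metric space has non-isolated points, part (ii) also rules out local uniqueness.

\begin{corollary}
Let $b\equiv0$. Arbitrarily close to any constant in the uniform norm there is a damping term $a$ which is the limit, in $L^p(0,1)$ for all $p<\infty$, of damping terms different from $a$ and isospectral to it.
\end{corollary}

We do not know whether an isospectral subset of $C^\infty[0,1]$ can be infinite, nor whether the smallness in Theorem~\ref{thA} is necessary for functions. Not every even damping term is determined by its spectrum if point dampers are admitted. Indeed, let $b\equiv0$ and $a=\sum_{j=1}^3\alpha_j\delta_{j/4}$. The values $y_j=y(j/4)$ satisfy $y_{j+1}+y_{j-1}=2(\cosh\frac\lambda4+\alpha_j\sinh\frac\lambda4)y_j$, and both $(\alpha_j)=(1,0,1)$ and $(\alpha_j)=(1,\frac12,\frac13)$ give $\Delta_a(\lambda)=4\lambda^{-1}\E^{3\lambda/4}\sinh\frac\lambda4$.

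\section{Expansion of the characteristic function}\label{s3}

In this section we represent $\Delta_a$ by two kernels on $(0,1)$. Representations of this kind are usually derived from transformation operators, as in~\cite{P}. We proceed directly, because we need estimates for each homogeneous term. Put
\[
\widehat F(\mu)=\int_0^1F(t)\E^{\mu(1-2t)}\di t,\qquad (JF)(t)=2\int_0^tF.
\]
If $\widehat F$ has a zero of order at least $j\geqslant1$ at the origin, integration by parts shows that $J^jF$ vanishes at $0$ and $1$, and that $\widehat{J^jF}=\mu^{-j}\widehat F$.

Write $a=c+h$ with $\la h\ra=0$, and let $\mu^2=\lambda^2+2c\lambda$. Successive approximations give
\begin{gather}
\mu\Delta_a(\lambda)=\sinh\mu+\sum_{n\geqslant1}\mu^{-n}N_n(\lambda h-b/2;\mu),\label{born}\\
N_n(w;\mu)=2^n\int_{0<x_1<\dots<x_n<1}\prod_{i=1}^nw(x_i)\prod_{i=0}^n\sinh(\mu d_i)\di x,\nonumber
\end{gather}
where $d_i=x_{i+1}-x_i$, $x_0=0$ and $x_{n+1}=1$. For a non-empty proper subset $S$ of $\{0,\dots,n\}$, let $F_S$ be the density of the image of the measure $\prod w(x_i)\di x$ on the simplex under the map $t_S=\sum_{i\in S}d_i$. Expanding the hyperbolic sines, we get
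\begin{equation}\label{Nn}
\begin{gathered}
N_n(w;\mu)=\frac{\E^\mu-(-1)^n\E^{-\mu}}{2\,n!}\la w\ra^n+\widehat{F_n(w)}(\mu),\\
F_n(w):=\frac12\sum_S(-1)^{|S|}F_S.
\end{gathered}
\end{equation}
In particular, if $R(t)=\int_0^{1-t}h(x)h(x+t)\di x$, then
\begin{equation}\label{F12}
\begin{aligned}
2F_1(h)(t)&=-h(t)-h(1-t),\\
2F_2(h)(t)&=2(hH)(t)-2(hH)(1-t)-R(t)+R(1-t).
\end{aligned}
\end{equation}

Let $F_{k,j}(h)$ be the coefficient of $\lambda^k$ in $F_{k+j}(\lambda h-b/2)$, so that $F_{k,0}=F_k$. Define polynomials $p_k$, $r_k$ by
\[
p_1=0,\quad r_1=1,\quad p_{k+1}(z)=r_k(z),\quad r_{k+1}(z)=p_k(z)-2czr_k(z),
\]
and set
\begin{equation}\label{PT}
\begin{aligned}
\Phi(h)&=\sum_{k\geqslant2,\,j\geqslant0}J^jp_k(J)F_{k,j}(h),\\
\Theta(h)&=\sum_{k\geqslant1,\,j\geqslant0}J^jr_k(J)F_{k,j}(h).
\end{aligned}
\end{equation}

\begin{lemma}\label{rep}
The series \eqref{PT} define holomorphic maps from the complex space $\{h\in L^2:\la h\ra=0\}$ into $L^2$, bounded on bounded sets, and
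\begin{equation}\label{main}
\mu\Delta_{c+h}(\lambda)=\mu\Delta_c(\lambda)+\widehat{\Phi(h)}(\mu)+\frac\lambda\mu\widehat{\Theta(h)}(\mu).
\end{equation}
The function $\Phi(h)$ is odd, $\Theta(h)$ is even, and
\begin{equation}\label{con}
\la(1-2t)\Phi(h)\ra=0,\qquad\la\Theta(h)\ra=0.
\end{equation}
\end{lemma}

\begin{proof}
Call $i\in\{1,\dots,n\}$ a \emph{break} of $S$ if exactly one of $i-1$ and $i$ lies in $S$. Each $S$ has a break $i$, and then $t_S$ equals $\pm x_i$ plus a function of the other variables. Suppose that the measure is $\prod w_l(x_l)\di x$. Fixing the other variables and using the Minkowski and Cauchy--Schwarz inequalities, we obtain $\|F_S\|_{L^2}\leqslant\prod\|w_l\|_{L^2}/\sqrt{(n-1)!}$. The moduli of the coefficients of $p_k$ and $r_k$ add up to at most $(1+2|c|)^k$. This proves the first assertion.

Let $k\geqslant1$. Since $\la h\ra=0$, the first term in \eqref{Nn} does not contribute to the coefficient of $\lambda^k$ in $N_{k+j}$. This coefficient is therefore $\widehat F_{k,j}$, which consequently has parity $(-1)^{k+j+1}$ in $\mu$ and a zero of order at least $k+j+1$ at the origin. By induction,
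\[
(\lambda/\mu)^k=p_k(1/\mu)+(\lambda/\mu)r_k(1/\mu),
\]
$\deg p_k\leqslant k-2$, $\deg r_k\leqslant k-1$, and $p_k$, $r_k$ have parities $(-1)^k$, $(-1)^{k-1}$. Substituting into \eqref{born} we get \eqref{main}. We also see that $\widehat\Phi$ is an odd function of $\mu$ which is $\Odr(\mu^3)$, while $\widehat\Theta$ is an even function of $\mu$ which is $\Odr(\mu^2)$. The remaining assertions follow.
\end{proof}

We shall also need estimates in the complex domain. For $0<\alpha\leqslant\pi/4$ and $0<r\leqslant1/10$, let $\Omega_r$ be the open $r$-neighbourhood of the closed rhombus $\{|\arg t|\leqslant\alpha,\ |\arg(1-t)|\leqslant\alpha\}$. This set is convex and invariant under $t\mapsto1-t$. We denote the supremum norm on $\Omega_r$ by $\|\cdot\|$, integrate along straight segments, and put $\omega(t)=t(1-t)$.

If $h$ is bounded and holomorphic in $\Omega_r$, the Schwarz lemma in the disc of radius $\omega(s)\sin\alpha$ about $s\in(0,1)$ gives
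\begin{equation}\label{schw}
|h(x+t)-h(x)|\leqslant C\|h\|\min\{1,|t|/\omega(s)\},\quad x=s(1-t),\ t\in\Omega_r,
\end{equation}
since both $x$ and $x+t$ lie within $|t|$ of $s$.

\begin{lemma}\label{hol}
Let $h$ be bounded and holomorphic in $\Omega_r$, with $\la h\ra=0$. Then each $F_k=F_k(h)$ is holomorphic in $\Omega_r$, $\|F_k\|\leqslant C^k\|h\|^k$, and
\[
\big\|\omega^{-1}\big(F_k-F_k(0)(1-2t)\big)\big\|\leqslant C^k\|h\|^k,\qquad k\geqslant2,
\]
where $C$ depends only on $\alpha$. Moreover, $F_2(0)=-\la h^2\ra/2$ and $F_k(0)=0$ for $k\geqslant3$.
\end{lemma}

\begin{proof}
Let $|S|=l$. Substitute $d_i=t\xi_i$ for $i\in S$ and $d_i=(1-t)\eta_i$ for $i\notin S$, where $\xi$ and $\eta$ range over standard simplices. Then
\[
F_S(t)=t^{l-1}(1-t)^{k-l}\iint\prod_{i=1}^kh\big(tA_i+(1-t)B_i\big)\di\xi\di\eta,
\]
where $A_i,B_i\in[0,1]$ are partial sums of $\xi$ and $\eta$. The arguments of $h$ lie in the convex hull of $0,t,1-t,1$. This proves holomorphy and the first estimate.

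Let $k\geqslant2$. As $F_k(1-t)=(-1)^{k+1}F_k(t)$, it remains to find $F_k(0)$ and to show that $|F_k(t)-F_k(0)|\leqslant C^k\|h\|^k|t|$. The terms with $l\geqslant2$ carry a factor $t$. The densities $F_S$ with $l=1$ add up to
\begin{multline*}
\frac{h(t)(-H(t))^{k-1}+h(1-t)H(1-t)^{k-1}}{(k-1)!}\\
+\int_0^{1-t}h(x)h(x+t)\frac{(H(x)-H(x+t))^{k-2}}{(k-2)!}\di x.
\end{multline*}
Each of $H(t)$, $H(1-t)$ and $H(x)-H(x+t)$ is bounded by $\|h\||t|$. The only term left is thus the integral for $k=2$, which is $R(t)$. We have $R(0)=\la h^2\ra$ and
\[
2R(0)-2R(t)=\int_0^{1-t}(h(x+t)-h(x))^2\di x+\int_0^th^2+\int_{1-t}^1h^2,
\]
which is $\Odr(\|h\|^2|t|)$ by \eqref{schw}.
\end{proof}

\section{Rigidity of even damping terms}\label{s4}

In this section $\|\cdot\|_2$ is the norm of $L^2(0,1)$. We first show that the two invariants used in~\cite{BF} survive without smoothness.

\begin{lemma}\label{inv}
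For any $b\in L^2(0,1)$, the spectrum determines $\Delta_a$, $c=\la a\ra$, $\Phi(a-c)$, $\Theta(a-c)$ and $\la a^2\ra$. In particular, a constant damping term is isospectral to no other one.
\end{lemma}

\begin{proof}
Let $\lambda\to\pm\infty$ along the real axis and take $\mu=|\lambda+c|+o(1)$. By \eqref{born} and \eqref{main}, $2|\lambda|\E^{-|\lambda|}\Delta_a(\lambda)\to\E^{\pm c}$. If $a$ and $\widetilde a$ are isospectral, then $\Delta_a/\Delta_{\widetilde a}$ is the exponential of a linear function, by Hadamard's theorem. It has the limits $\E^{\pm(c-\widetilde c)}$ at $\pm\infty$, so that $c=\widetilde c$ and $\Delta_a=\Delta_{\widetilde a}$. All but finitely many $\mu$ correspond to two values of $\lambda$, and hence \eqref{main} determines $\Phi(h)$ and $\Theta(h)$, where $h=a-c$.

Let $\ell_\tau F=\tau^{-1}\int_0^\tau F$. We claim that $\ell_\tau\Phi(h)\to-\la h^2\ra/2$ as $\tau\to+0$. The terms of \eqref{PT} containing $J$ add up to a continuous function vanishing at $0$, so it suffices to consider $\sum_{k\geqslant2}p_k(0)F_k(h)$. If $S$ has at least two breaks, the Cauchy--Schwarz inequality gives $|F_S|\leqslant\|h\|_2^k/\sqrt{(k-2)!}$. If $S$ has a single break $i$, then
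\[
|F_S(t)|=\frac{|h(s)||H(s)|^{k-1}}{(i-1)!\,(k-i)!},\qquad s=t\ \text{ or }\ s=1-t,
\]
and the integrals of $|hH|$ over $(0,\tau)$ and $(1-\tau,1)$ are at most $\tau\|h\|_2^2$. Therefore
\[
|\ell_\tau F_k(h)|\leqslant C^k\|h\|_2^k/\sqrt{(k-2)!}
\]
uniformly in $\tau$, also for complex $h$. The homogeneous polynomials $\ell_\tau F_k$ are thus equicontinuous on bounded sets. By Lemma~\ref{hol}, when $h$ is a polynomial they converge to $-\la h^2\ra/2$ for $k=2$ and to $0$ for $k\geqslant3$. The same then holds for all $h$, and the claim follows by dominated convergence in $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $\Lambda=\sum_jJ^jF_{1,j}$ be the derivative of $\Theta$ at $0$. By \eqref{F12}, on the space of even functions with zero mean $\Lambda$ is a compact perturbation of $-I$. Taking the terms linear in $h$ in \eqref{main}, we find
\[
\widehat{\Lambda h}(\mu)=2\mu^2\int_0^1h\,y_0y_1\di x,
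\]
where $y_0,y_1$ solve $y''=(\mu^2-b)y$ with $y_0(0)=y_1(1)=0$ and $y_0'(0)=-y_1'(1)=1$. Hence $\Lambda h=0$ implies that $h$ is orthogonal to the squares of all Dirichlet eigenfunctions of $-\mathrm d^2/\mathrm dx^2-b$. For even $b\in L^2$, an even function with zero mean and with this property vanishes; see \cite[Chs.~2, 3]{PT}. So $\Lambda$ is bounded below on this space, and there are $\delta_0\in(0,1)$ and $C_1$ such that
\begin{equation}\label{low}
\|f-\widetilde f\|_2\leqslant C_1\|\Theta(f)-\Theta(\widetilde f)\|_2
\end{equation}
for all even $f,\widetilde f$ with zero mean and norm at most $\delta_0$.

Let $\delta\leqslant\delta_0$, $h_0=a_0-c$, and let $a$ be isospectral to $a_0$. By Lemma~\ref{inv} we can write $a=c+f+v$, with $f$ even, $\la f\ra=0$, $v$ odd and
\[
\|f\|_2^2+\|v\|_2^2=\|h_0\|_2^2<\delta^2.
\]
The reflection $c+f-v$ has the same spectrum, so $\Theta(f\pm v)=\Theta(h_0)$. Taylor's formula gives
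\[
\|\Theta(h_0)-\Theta(f)\|_2=\tfrac12\|\Theta(f+v)+\Theta(f-v)-2\Theta(f)\|_2\leqslant C_2\|v\|_2^2,
\]
where $C_2$ depends only on $b$ and $c$. Using \eqref{low} we arrive at
\[
\|v\|_2^2=\|h_0\|_2^2-\|f\|_2^2\leqslant2\delta\|h_0-f\|_2\leqslant2\delta C_1C_2\|v\|_2^2.
\]
If $2\delta C_1C_2<1$, then $v=0$, and $f=h_0$ by \eqref{low}.
\end{proof}

\section{A model problem on the half-line}\label{s5}

Near an endpoint, the quadratic term $F_2$ will be described by the symmetric bilinear expression
\begin{multline*}
\beta(v,u)(t)=2(VU)'(t)+\int_0^\infty\big(v(x+t)-v(x)\big)\big(u(x+t)-u(x)\big)\di x\\
+\frac12\int_0^t\big(v(t-x)-v(x)\big)\big(u(t-x)-u(x)\big)\di x.
\end{multline*}
We call $v$ \emph{non-degenerate} if the equation $\beta(v,u)=0$ on $(0,\infty)$ has no non-zero real solution $u$ that extends to a bounded holomorphic function in some sector $|\arg t|<\alpha$. This property is invariant under dilations. The function $v=1$ has it, because $\beta(1,u)=2(tU)'$.

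\begin{lemma}\label{model}
There are $\alpha\in(0,\pi/8)$, $\gamma>0$ and two different functions $\psi_\pm$, holomorphic in $D=\{|\arg t|<2\alpha\}\cup\{|t|<\alpha\}$ and real on the real axis, such that
\begin{enumerate}
\item[(a)] $|\psi_\pm|\leqslant1/2$ and $|\psi_\pm(t)|\leqslant C|t|\E^{-\gamma|t|}$ in $D$;
\item[(b)] $v_\pm=1+\psi_\pm$ satisfy $\beta(v_+,v_+)=\beta(v_-,v_-)$;
\item[(c)] $v_+$ and $v_-$ are non-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin by relating $\beta$ to a self-adjoint operator. Let $v=1+\psi$, where $\psi$ is real and $|\psi|+|\psi'|\leqslant C\E^{-\gamma t}$ on $(0,\infty)$. Put
\[
(K_\psi g)(t)=\int_0^\infty k_\psi(t,x)g(x)\di x,\qquad k_\psi(t,x)=\psi(|t-x|)-\psi(t+x).
\]
Then
\begin{equation}\label{kb}
|k_\psi(t,x)|\leqslant C\min\{1,t,x\}\E^{-\gamma|t-x|}.
\end{equation}
Hence $\iint k_\psi^2(tx)^{-1}\di t\di x$ is finite. It is the square of the Hilbert--Schmidt norm of $t^{-1}K_\psi$ in $\Hs=L^2((0,\infty),t\di t)$. Thus
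\[
B_vg=t^{-1}(2Vg-K_\psi g)
\]
defines a bounded self-adjoint operator in $\Hs$.

Let $u$ be bounded and continuous, and extend $\psi$ and $u$ to $\mathbb R$ symmetrically about $0$. The two integrals in $\beta(v,u)$ add up to
\[
\frac12\int_{\mathbb R}\big(\psi(x+t)-\psi(x)\big)\big(u(x+t)-u(x)\big)\di x=2\int_0^\infty\psi u-(K_\psi U)'(t).
\]
Since $K_\psi1=2(V-t)$, for any primitive $g$ of $u$ we get
\begin{equation}\label{id}
\beta(v,u)=(2Vg-K_\psi g)'+2\int_0^\infty\psi u-2g(0).
\end{equation}
Suppose that $|\psi|\leqslant1/2$ and $\beta(v,u)=0$, and choose $g(0)=\int_0^\infty\psi u$. Then $2Vg=K_\psi g$. By \eqref{kb}, this equation improves a bound $|g|\leqslant C(1+t)^m$ to $|g|\leqslant C(1+t)^{m-1}$. Starting from $m=1$ we find $g\in\Hs$. Therefore $v$ is non-degenerate whenever $|\psi|\leqslant1/2$ and $B_v$ is injective.

Next we find $v$ for which $B_v$ has a one-dimensional kernel. Take
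\[
\psi=\rho\chi,\qquad\chi(t)=\E^{-\nu t}\cos t-\E^{-t},\qquad0<\nu<1.
\]
With $\varphi(t)=\E^{-\nu t}\sin t$ we have $k_\chi(t,x)=2\varphi(t)\varphi(x)+k_0(t,x)$, where
\[
k_0=\big(\E^{-\nu|t-x|}-\E^{-\nu(t+x)}\big)\cos(t-x)-\big(\E^{-|t-x|}-\E^{-t-x}\big).
\]
The measure $(tx)^{-1}\di t\di x$ is dilation invariant, so the Hilbert--Schmidt norm corresponding to $k_0$ is bounded uniformly in $\nu$. As $|\chi|\leqslant2$, it follows that
\[
B_v=2-\rho\Pi+\rho T,\qquad\Pi g=2t^{-1}\varphi\int_0^\infty\varphi g\di x,
\]
where the norm of $T$ is at most an absolute constant $A\geqslant8$. The operator $\Pi$ is non-negative and of rank one, and its norm $2\int_0^\infty t^{-1}\varphi^2\di t$ tends to infinity as $\nu\to0$. Fix $\nu$ so that this norm exceeds $3A$.

For $0\leqslant\rho\leqslant1/A$ the quadratic form of $B_v$ is at least $1$ on the unit sphere of $\ker\Pi$. So the spectrum of $B_v$ below $1$ consists of at most one simple eigenvalue. For $\rho=0$ we have $B_v=2$, while for $\rho=1/A$ there is a negative eigenvalue. We fix an intermediate $\rho$ for which this eigenvalue is zero, and let $g$ be a real normalized eigenfunction.

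Let us show that $g$ is holomorphic and decays exponentially. We have $2Vg=K_\psi g$, and \eqref{kb} holds with $\gamma=\nu$. The Cauchy--Schwarz inequality gives $|g|\leqslant Ct^{-1}\min\{1,t\}^{1/2}$, and a second use of the equation shows that $g$ is bounded. For the weights $W_n(t)=\E^{\nu\min\{t,n\}/2}$ we then have
\[
|W_ng|(t)\leqslant C(1+t)^{-1}\sup|W_ng|
\]
with $C$ independent of $n$. For large $t$ the factor on the right is below $1/2$, so $\sup|W_ng|$ is bounded in $n$. Hence $|g|\leqslant C\E^{-\nu t/2}$.

Since $\psi$ is a combination of the exponentials $\E^{-\zeta t}$ with $\zeta\in\{1,\nu\pm\mathrm i\}$, the equation for $g$ can be written as
\[
2V(t)g(t)=f(t)+\int_0^t\big(\psi(t-x)-\psi(x-t)\big)g(x)\di x,
\]
where $f(t)=\int_0^\infty(\psi(x-t)-\psi(x+t))g(x)\di x$ is a combination of the functions $\sinh\zeta t$. For small $\alpha$ we have $|\psi|\leqslant1/4$ in $D$, and so $|V|\geqslant3|t|/4$ there. After division by $2V$ we obtain a Volterra equation whose kernel is $\Odr(\E^{2|t-x|})$ and whose free term is holomorphic and $\Odr(\E^{2|t|})$. Successive approximations extend $g$ holomorphically to $D$, with $|g|\leqslant C\E^{C|t|}$. The Phragm\'en--Lindel\"of principle now gives $|g|\leqslant C\E^{-\nu\RE t/2+C|\IM t|}$. After decreasing $\alpha$, the functions $g$, $g'$, $g''$ and $\psi$ are bounded and decay exponentially in $D$.

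Put $u=g'\not\equiv0$. By \eqref{id} the function $\beta(v,u)$ is constant, while by its definition it equals $4u(0)t+\Odr(t^2)$ as $t\to0$. Hence $\beta(v,u)=0$ and $u(0)=0$. For small $s>0$ the functions $\psi_\pm=\psi\pm su$ satisfy (a). They also satisfy (b), the difference of the two sides being $4s\beta(v,u)$.

To prove (c), write $B_{v+su}=B_v+sB'$, where $B'g=t^{-1}(2Ug-K_ug)$. Subtracting \eqref{id} for $v$ from \eqref{id} for $v+u$, we get
\[
(2Ug-K_ug)'=\beta(u,u)-2\int_0^\infty u^2.
\]
The right-hand side is negative at $t=0$, so $B'g\ne0$. For small $|s|$ the spectrum of $B_v+sB'$ below $1/2$ is a single simple eigenvalue $m(s)$, with $m(0)=0$ and $m'(0)=(B'g,g)_\Hs$. If $m'(0)\ne0$, then $m(s)\ne0$ for small $s\ne0$. If $m'(0)=0$, the quadratic form of $B_v+sB'$ vanishes at $g$. Then $m(s)=0$ would make $g$ a minimizer and force $sB'g=0$. In both cases $B_{v\pm su}$ is injective for small $s>0$.
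\end{proof}

\section{Construction of isospectral damping terms}\label{s6}

From now on $b\equiv0$ and $\alpha$ is as in Lemma~\ref{model}. Let $X^o$ and $X^e$ be the spaces of bounded holomorphic functions on $\Omega_r$, real on the real axis, which are odd, respectively even with zero mean. For $v,u\in X^o$ put
\begin{multline*}
\omega\,\B(v,u)=2(VU)'-2t\la vu\ra\\
+\int_0^{(1-t)/2}\big(v(x+t)-v(x)\big)\big(u(x+t)-u(x)\big)\di x\\
+\frac12\int_0^t\big(v(t-x)-v(x)\big)\big(u(t-x)-u(x)\big)\di x.
\end{multline*}
Expanding the products and using oddness, we may also write
\begin{gather}
\omega\,\B(v,u)=2(VU)'+(1-2t)\la vu\ra-\Gamma(v,u),\label{B2}\\
\Gamma(v,u)=\int_0^{1-t}v(x+t)u(x)\di x+\int_0^tv(t-x)u(x)\di x.\nonumber
\end{gather}
Comparison with \eqref{F12} shows that
\[
\B(v,v)=2\omega^{-1}\big(F_2(v)-F_2(v)(0)(1-2t)\big).
\]
By Lemma~\ref{hol}, $\B$ is thus a symmetric bilinear map $X^o\times X^o\to X^o$ whose norm is bounded independently of $r$.

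Let $v_0(t)=\cos\pi t$. We shall use the following fact for bounded odd functions $u$:
\begin{equation}\label{base}
\B(v_0,u)=0\ \text{ on }(0,1)\quad\Longrightarrow\quad u=0.
\end{equation}
Indeed, $\Gamma(v_0,u)=\kappa\cos\pi t$ with $\kappa=\la v_0u\ra$, and integrating \eqref{B2} gives $U=\frac\kappa2(1-\pi\omega/\sin\pi t)$. Then $\kappa=\pi\la U\sin\pi t\ra=\kappa(1-\pi^2/12)$, so $\kappa=0$ and $U=0$.

For large $L$, $m\geqslant1$ and $\sigma\in\{+,-\}^m$ we set $r=L^{-m-1}$ and
\[
v_\sigma(t)=v_0(t)+\sum_{i=1}^m\big[\psi_{\sigma_i}(L^it)-\psi_{\sigma_i}(L^i(1-t))\big].
\]
For $t\in\overline{\Omega_r}$ all the arguments lie in $D$, so $v_\sigma\in X^o$, and $v_\sigma$ is holomorphic near $\overline{\Omega_r}$.

Both $\psi_\pm(z)$ and $z^{-1}\int_0^z\psi_\pm$ are $\Odr(\min\{|z|,|z|^{-1}\})$ in $D$. Let $\RE t\leqslant1/2$. At most one index $i$ satisfies $L^{-1/2}\leqslant|L^it|<L^{1/2}$, and it can exist only if $|t|<L^{-1/2}$. The term $\psi_{\sigma_i}(L^it)$ contributes at most $1/2$ in modulus to $v_\sigma(t)$ and to $V_\sigma(t)/t$. All the other terms of the sum together contribute $\Odr(L^{-1/2})$. Consequently
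\begin{equation}\label{ell}
\|v_\sigma\|\leqslant C,\qquad|V_\sigma|\geqslant C^{-1}|\omega|\quad\text{in }\Omega_r,
\end{equation}
with $C$ independent of $m$, $\sigma$ and large $L$.

\begin{lemma}\label{glue}
As $L\to\infty$,
\[
\eta(L):=\sup_m\ \max_{\sigma,\sigma'\in\{+,-\}^m}\|\B(v_\sigma,v_\sigma)-\B(v_{\sigma'},v_{\sigma'})\|\to0.
\]
Moreover, there is $M$ such that, for all large $L$ and all $m$ and $\sigma$, the operator $\B(v_\sigma,\cdot)$ has an inverse on $X^o$ of norm at most $M$.
\end{lemma}

\begin{proof}
Write $u^\tau(t)=u(\tau t)$, and let $U^\tau$ be the primitive of $u^\tau$ vanishing at $0$. Then
\begin{multline}\label{resc}
t(1-\tau t)\B(v,u)(\tau t)=2(V^\tau U^\tau)'(t)-2t\la vu\ra\\
+\int_0^{(1-\tau t)/(2\tau)}\big(v^\tau(x+t)-v^\tau(x)\big)\big(u^\tau(x+t)-u^\tau(x)\big)\di x\\
+\frac12\int_0^t\big(v^\tau(t-x)-v^\tau(x)\big)\big(u^\tau(t-x)-u^\tau(x)\big)\di x.
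\end{multline}
By \eqref{schw}, for bounded $t$ the part of the first integral where $|x|\geqslant K$ is $\Odr(\|v\|\|u\|/K)$, uniformly in $\tau$ and $r$.

Consider sequences $L_n\to\infty$, $m_n$, $\sigma^{(n)}$, the corresponding $r_n$ and functions $v_n$, and points $t_n\in\Omega_{r_n}\setminus\{0\}$ with $\RE t_n\leqslant1/2$. Away from $0$ and $1$ we have $v_n\to v_0$ uniformly. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item[(I)] $t_n\to t_*\ne0$. We put $\tau_n=1$ and $v=v_0$.
\item[(II)] $\tau_n:=|t_n|\to0$, $t_n/\tau_n\to t_*$ and $\min_{1\leqslant i\leqslant m_n}|\log(L_n^i\tau_n)|\to\infty$. We put $v=1$.
\item[(III)] $\tau_n:=|t_n|\to0$, $t_n/\tau_n\to t_*$ and $L_n^{i_n}\tau_n\to\theta\in(0,\infty)$ for some $1\leqslant i_n\leqslant m_n$, the sign $\sigma^{(n)}_{i_n}=\pm$ being independent of $n$. We put $v=v_\pm(\theta\,\cdot)$. Here $r_n/\tau_n\to0$, so $|\arg t_*|\leqslant\alpha$.
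\end{enumerate}
In each case the functions $v_n^{\tau_n}$ are bounded, and $v_n^{\tau_n}-v\to0$ uniformly on bounded parts of $\tau_n^{-1}\Omega_{r_n}$ away from $0$ (and from $1$ in case (I)).

Dominated convergence in \eqref{resc} shows that $\B(v_n,v_n)(t_n)$ tends to $\B(v_0,v_0)(t_*)$ in case (I), and to $t_*^{-1}\beta(v,v)(t_*)-2\la v_0^2\ra$ in the other two cases. By Lemma~\ref{model}(b) and analytic continuation, the limit does not depend on the signs. This proves $\eta(L)\to0$.

We now prove that $\|u\|\leqslant M\|\B(v_\sigma,u)\|$ for large $L$. If this fails, there are sequences as above and $u_n\in X^o$ with $\|u_n\|=1$ and $\|\B(v_n,u_n)\|\to0$. By Montel's theorem and \eqref{base}, $u_n\to0$ locally uniformly in the open rhombus. In particular $\la v_nu_n\ra\to0$. By oddness and the maximum principle we can choose $t_n$ with
\[
|u_n(t_n)|\geqslant1/2,\qquad\RE t_n\leqslant1/2,\qquad|t_n|\geqslant r_n/2,
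\]
and we may assume that $r_n/\tau_n$ converges.

In cases (II) and (III), a subsequence of $u_n^{\tau_n}$ converges locally uniformly in the sector $|\arg t|<\alpha$ to a bounded function $u$. Passing to the limit in \eqref{resc} for $t>0$ gives $\beta(v,u)=0$. Since $v$ is non-degenerate, $u=0$.

In all three cases, then, $u_n^{\tau_n}\to0$ locally uniformly in the interior of the limit of the convex domains $\tau_n^{-1}\Omega_{r_n}$, by Vitali's theorem. The primitives $U_n^{\tau_n}$ are $1$-Lipschitz and vanish at $0$. They therefore tend to zero uniformly on bounded parts of these domains, up to the boundary. It follows that $u_n^{\tau_n}$, restricted to any convergent sequence of segments parametrized by $[0,1]$, tends to zero weakly in $L^2(0,1)$. The factors containing $v_n^{\tau_n}$ converge boundedly and almost everywhere on such segments. Together with the bound for $|x|\geqslant K$, this shows that both integrals in \eqref{resc} tend to zero at $t=t_n/\tau_n$. So do the terms $2v_n^{\tau_n}U_n^{\tau_n}$ and $2t\la v_nu_n\ra$, and the left-hand side. We are left with $V_n(t_n)u_n(t_n)/\tau_n\to0$, which contradicts \eqref{ell}.

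It remains to check that $\B(v_\sigma,\cdot)$ is Fredholm of index zero. By \eqref{ell}, the map $u\mapsto2\omega^{-1}(V_\sigma U)'$ is an isomorphism of $X^o$, the preimage of $q$ being given by $U=(2V_\sigma)^{-1}\int_0^t\omega q$. Integration by parts shows that the remaining terms in \eqref{B2} are bounded by a constant times $\|U\|$. Their sum vanishes at the interior points $0$ and $1$ of $\Omega_r$, so the same is true after division by $\omega$; the constant may now depend on $r$. As the map $u\mapsto U$ is compact, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Put
\[
\mathcal K(h)=2\omega^{-1}\big(\Phi(h)-\Phi(h)(0)(1-2t)\big).
\]
For $1\leqslant l\leqslant k$ the function $J^lF_k(h)$ vanishes at $0$ and $1$, so that $\|\omega^{-1}J^lF_k(h)\|\leqslant C^l\|F_k(h)\|$. By \eqref{PT} and Lemma~\ref{hol}, the power series for $\mathcal K$ and $\Theta$ therefore converge in the supremum norm on $\Omega_r$ for complex $h$ in a ball about $0$. The radius and the bounds are independent of $r$. For $v\in X^o$ and $f\in X^e$ we obtain from \eqref{F12}
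\begin{align*}
\e^{-2}\Theta(\e v+\e^2f)&=-f-2cJF_2(v)+\e\mathcal R_1(v,f),\\
\e^{-2}\mathcal K(\e v+\e^2f)&=\B(v,v)+\e\mathcal R_2(v,f).
\end{align*}
Here $JF_2$ and $\mathcal R_1$ take values in $X^e$, and $\mathcal R_2$ in $X^o$. By the Cauchy estimates, $\mathcal R_1$ and $\mathcal R_2$ are bounded and Lipschitz on bounded sets, uniformly in $r$ and small $\e>0$. For $v$ in a fixed ball and small $\e$, the contraction principle gives a solution $f=f_\e(v)$ of $\Theta(\e v+\e^2f)=0$ which is bounded and Lipschitz in $v$, with the same uniformity.

Given $m$, let $q=\B(v_{\sigma^+},v_{\sigma^+})$, where $\sigma^+=(+,\dots,+)$. For each $\sigma\in\{+,-\}^m$ we look for $v=v_\sigma+u$ such that $\mathcal K(\e v+\e^2f_\e(v))=\e^2q$, that is,
\begin{equation}\label{fix}
2\B(v_\sigma,u)=q-\B(v_\sigma,v_\sigma)-\B(u,u)-\e\mathcal R_2(v,f_\e(v)).
\end{equation}
Choose $t_0>0$ with $d:=|\psi_+(t_0)-\psi_-(t_0)|>0$. On the ball $\|u\|\leqslant\varrho\leqslant1$, the right-hand side of \eqref{fix} has norm at most $\eta(L)+C\varrho^2+C\e$ and Lipschitz constant at most $C(\varrho+\e)$. We first fix a small $\varrho<d/8$, then a large $L$, and then take $\e$ small. By Lemma~\ref{glue} and the contraction principle, \eqref{fix} has a solution $u_\sigma$ in this ball. None of these choices depends on $m$ or $\sigma$.

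Define
\[
a_\sigma=c+\e(v_\sigma+u_\sigma)+\e^2f_\e(v_\sigma+u_\sigma).
\]
Then $\|a_\sigma-c\|\leqslant C\e$, with $C$ independent of $m$. For each of these $2^m$ functions we have $\Theta=0$ and $\Phi=\Phi(0)(1-2t)+\e^2\omega q/2$. The number $\Phi(0)$ is determined by the first identity in \eqref{con}. Thus $\Phi$ does not depend on $\sigma$, and by \eqref{main} all the $a_\sigma$ have the same characteristic function, which we denote by $\Delta^{(m)}$.

The odd part of $a_\sigma$ is $\e(v_\sigma+u_\sigma)$. If $\sigma_i\ne\sigma'_i$, then
\begin{equation}\label{sep}
|v_\sigma-v_{\sigma'}|(t_0L^{-i})\geqslant d-\Odr(L^{-1})>4\varrho,
\end{equation}
provided $L$ was chosen large enough. Hence the $a_\sigma$ are distinct. Since $v_\sigma(0)=1+\Odr(L^{-1})$ and $\varrho<1/8$, their odd parts are all positive at $0$, and none of them is the reflection of another. Taking $2^m\geqslant N$, $\Omega=\Omega_r$ and $\e$ small, we obtain (i).

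To prove (ii), we fix $\e$ and let $m\to\infty$. The damping terms are uniformly bounded, so the entire functions $\Delta^{(m)}$ form a normal family. Fix a subsequence along which they converge to a function $\Delta$. Given $\sigma\in\{+,-\}^{\mathbb N}$, Montel's theorem provides a further subsequence along which $a_{(\sigma_1,\dots,\sigma_m)}$ converges locally uniformly in the open rhombus. The limit $a_\sigma$ is real analytic in $(0,1)$ and satisfies $|a_\sigma-c|\leqslant C\e$. The convergence also holds in $L^2(0,1)$, and therefore $\Delta_{a_\sigma}=\Delta$.

On $(0,1)$ the odd part of $a_\sigma$ lies within $\e\varrho$ of $\e v_\sigma$, where $v_\sigma$ is now given by the infinite series. Inequality \eqref{sep} holds for these series as well. Different sequences $\sigma$ thus give different damping terms, and (ii) follows.
\end{proof}

\end{document}
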